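\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\rk}{rk}

\title[Bundles of small rank and Grassmannians]{Theta embeddings in rank at most four and intersections of Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a smooth complex projective curve of genus $g\geq 2$. Brivio and Verra proved that the theta line bundle is very ample on the moduli space of rank two bundles on $C$ with fixed determinant of odd degree. We prove this in ranks three and four, for every curve and every degree coprime to the rank. We also find quadrics that cut out the moduli space scheme-theoretically, for every curve in rank two and for a very general curve in rank three. For a general curve, the rank two moduli space is the intersection of $g$ torus translates of the Grassmannian $\Gr(2,2^g)$.
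\end{abstract}

\maketitle

\section{Introduction}

In the late sixties Newstead \cite{Ne} and Narasimhan and Ramanan \cite{NR} showed that stable rank two bundles with fixed odd determinant on a curve of genus two are parametrized by an intersection of two quadrics in $\PP^5$. For a smooth complex projective curve $C$ of genus $g\geq 2$, and coprime integers $r\geq 2$ and $d$, the analogous moduli space $N=\SU_C(r,d)$ is a Fano manifold whose Picard group has an ample generator $\Theta$. The genus two example raises two questions. Is $\Theta$ very ample? What are the equations of $N$?

Brivio and Verra answered the first question in rank two \cite{BV1}. For $r\geq 3$ and $d=1$ they showed that $\Theta$ defines a morphism of degree one \cite{BV2}, which leaves open whether it is an embedding. The very ampleness theorem of Esteves and Popa \cite{EP} requires a power of $\Theta$ that is quadratic in $r$, and the recent linear bounds of Zhang \cite{Zh} are for global generation. We settle the question in the next two ranks.

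\begin{theorem}\label{thm:main}
If $r\leq 4$ and $\gcd(r,d)=1$, then $\Theta$ is very ample on $\SU_C(r,d)$ for every curve $C$ of genus $g\geq 2$.
\end{theorem}

The second question was answered in rank two by Desale and Ramanan \cite{DR} for hyperelliptic curves, and by Benedetti, Bolognesi, Faenzi and Manivel \cite{BBFM} for general curves of genus three. The latter work uses a morphism $N\to\Gr(2,2^g)$ which Beauville \cite{Be1} attached to each point of $C$. We show that these morphisms, taken together, give equations in every genus.

\begin{theorem}\label{thm:translates}
Suppose that $h^0(\kappa)=1$ for every odd theta characteristic $\kappa$ on $C$. Let $x_1,\dots,x_g\in C$ be general points. There is an isomorphism of schemes
\[
\SU_C(2,1)\;\cong\;\bigcap_{i=1}^{g}\,a(x_i)^{-1}\cdot\Gr(2,V)\;\subset\;\PP\bigl({\textstyle\bigwedge^2}V\bigr),
\]
under which $\cO(1)$ corresponds to $\Theta$.
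\end{theorem}

Here $V$ is the $2^g$-dimensional space of second order theta functions. The space $\bigwedge^2V$ has a classical basis indexed by the odd theta characteristics, and $a(x)$ is an invertible matrix that is diagonal in this basis; see Section~\ref{sec:final}. The hypothesis holds for a general curve, and by Clifford's theorem for all curves with $g\leq 4$. Theorem~\ref{thm:translates} is deduced from Theorem~\ref{thm:equations}, which presents $N$ as an intersection of linear preimages of Grassmannians. That result holds for all curves when $r=2$, and for curves whose Jacobian has Picard number one when $r=3$.

Both proofs use the sections of $E\otimes\alpha$, where $\chi(E)=1$ and $\alpha$ is a general line bundle of degree zero. If these sections are unique up to scalars and span $E$, then certain sections of $\Theta$ are determinants whose columns can be varied independently. Cofactor expansion then recovers $E$. The obstacle is the existence of semistable bundles without a theta divisor. Raynaud \cite{Ra} showed that there are none in rank two, and none in rank three if $C$ is general or $g=2$; Beauville \cite{Be2} treated rank three for $g=3$. We need a statement of this kind on every curve, with some control in rank four. It is proved in Section~\ref{sec:twists}, by combining Raynaud's method of comparing twists of consecutive degrees with a computation on $C\times C$.

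Section~\ref{sec:geometry} fixes notation, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:det}. In Section~\ref{sec:raynaud} we realize the duals of our bundles as subbundles of a single bundle on $C$, and in Section~\ref{sec:final} we write down the equations. We do not settle very ampleness for $r\geq 5$. In those ranks, for $d\equiv\pm1 \bmod r$, we only prove it on an explicit open set (Theorem~\ref{thm:separate}).

\section{Geometry of the moduli space}\label{sec:geometry}

This section recalls the standard facts that we use. We write $\omega$ for the canonical bundle of $C$, $J=\Pic^0(C)$ for its Jacobian, and $\theta$ for the class of the principal polarization. Projective spaces and Grassmannians parametrize subspaces.

We assume throughout that $d\equiv\pm1\bmod r$. For coprime $r$ and $d$ this is automatic when $r\leq 4$. After dualizing and twisting, $N$ is the moduli space of stable bundles $E$ of rank $r$ with $\det E=D$, where $D$ is a fixed line bundle of degree $r(g-1)+1$. Thus $\chi(E)=1$, and stability means that
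\begin{equation}\label{eq:stable}
\chi(I)\leq 0\quad\text{for every subsheaf } I\subsetneq E.
\end{equation}

The variety $N$ is smooth and projective, and there is a universal bundle $\cE$ on $C\times N$. By Dr\'ezet and Narasimhan \cite{DN}, we have $\Pic(N)=\mathbb{Z}\Theta$, and
\[
\det R\Gamma(C,\cE\otimes G)^{-1}\;\cong\;\Theta
\]
for every bundle $G$ of rank $r$ and degree $-1$. The left side has a canonical section $\theta_G$. On an open set where $R\Gamma(C,\cE\otimes G)$ is represented by a map between vector bundles of equal rank, $\theta_G$ is the determinant of that map.

Since $\chi(E)=1$, we can twist $\cE$ by a line bundle on $N$ so that $\det R\Gamma(C,\cE)$ is trivial. The group $\Pic(N)$ is discrete, so for all $\alpha\in J$, $\beta\in\Pic^{-1}(C)$ and $x\in C$,
\begin{equation}\label{eq:norm}
\det R\Gamma(C,\cE\otimes\alpha)\cong\cO_N,\qquad
\det R\Gamma(C,\cE\otimes\beta)^{-1}\cong\det\cE_x\cong\Theta .
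\end{equation}
For the last isomorphism take $G=\cO_C^{r-1}\oplus\cO_C(-x)$.

\section{Sections of a general twist}\label{sec:twists}

In this section we study how the sections of a bundle move when it is twisted by a general line bundle. Let $A$ be a vector bundle of rank $n$ on $C$. For general $\alpha\in\Pic^j(C)$ set
\[
h_j=h^0(A\otimes\alpha),\qquad \rho_j=h_j-h_{j-1},
\]
and let $I_\alpha\subset A$ be the subbundle generically spanned by $H^0(A\otimes\alpha)$. Evaluating at a general point $y$ shows that $\rk I_\alpha=\rho_j$. In particular $\rho_j>0$ if and only if $h_j>0$. Since $I_{\alpha(-y)}\subset I_\alpha$, we have $\rho_{j-1}\leq\rho_j$. Write $h_j^\vee$ and $\rho_j^\vee$ for the same numbers attached to $A^\vee=A^*\otimes\omega$. Riemann--Roch and Serre duality give
\begin{equation}\label{eq:dual}
\rho^\vee_{-j}=n-\rho_{j+1}.
\end{equation}
Consequently,
\begin{equation}\label{eq:vanish}
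\rho_{j+1}=n\quad\Longrightarrow\quad h^\vee_{-j}=0\ \text{ and }\ h_j=\chi(A)+jn .
\end{equation}

We shall use the following observation several times. If a rational map $f$ on $\Pic^j(C)$ satisfies $f(\alpha)=f(\alpha(y-z))$ for general $(\alpha,y,z)$, then $f$ is constant. Indeed, a sum of $g$ general differences $y-z$ is a general point of $J$.

\begin{lemma}\label{lem:equal}
If $\rho_j=\rho_{j+1}>0$, then $A$ has a subbundle $I$ of rank $\rho_j$ such that $h_j=\chi(I)+j\rk I$.
\end{lemma}

\begin{proof}
For general $(\alpha,y,z)$ with $\deg\alpha=j$, the subbundles $I_\alpha$ and $I_{\alpha(y-z)}$ lie in $I_{\alpha(y)}$, and all three have the same rank. Hence $I=I_\alpha$ does not depend on the general $\alpha$. The space $H^0(I\otimes\alpha)=H^0(A\otimes\alpha)$ spans $I$ generically, so \eqref{eq:vanish} applies to $I$.
\end{proof}

\begin{lemma}\label{lem:onetwo}
If $\rho_j=1$ and $\rho_{j+1}=2$, then $A$ has a subbundle $I$ of rank one or two such that $h_j=\chi(I)+j\rk I$.
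\end{lemma}

\begin{proof}
If $I_\alpha$ is independent of the general $\alpha$ in degree $j$, or in degree $j+1$, then we apply \eqref{eq:vanish} to this subbundle. Suppose instead that it varies in both degrees. Taking fibers at a general point $x\in C$, we get a nonconstant rational map $f:\Pic^j(C)\dashrightarrow\PP(A_x)$ and a nonconstant family of lines $\ell(\beta)\subset\PP(A_x)$, indexed by general $\beta\in\Pic^{j+1}(C)$. They satisfy $f(\beta(-y))\in\ell(\beta)$. The map $f$ is given by sections of a line bundle $\cA$ on $\Pic^j(C)$ whose common zero locus has codimension at least two. We compute the class of $\cA$ and derive a contradiction.

Choose a general $\gamma\in\Pic^{j+2}(C)$, and put
\[
\sigma:C\times C\to\Pic^j(C),\quad (y,z)\mapsto\gamma(-y-z),\qquad\qquad \ell_y=\ell(\gamma(-y)).
\]
By Kleiman's transversality theorem, the base locus of $f$ has finite preimage under $\sigma$. By the observation above, neither $f\sigma$ nor $y\mapsto\ell_y$ is constant. For general $(y,z)$ we therefore have
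\begin{equation}\label{eq:meet}
f(\gamma(-y-z))=\ell_y\cap\ell_z .
\end{equation}
Lines that meet pairwise are concurrent or coplanar. As $f\sigma$ is not constant, the $\ell_y$ lie in a plane $\Pi$. Factor the map $y\mapsto\ell_y$ as
\[
C\xrightarrow{\ \pi\ }C'\longrightarrow\Pi^*,
\]
where $C'$ is the normalization of the image, and let $M$ be the pullback of $\cO(1)$ to $C'$. The point \eqref{eq:meet} is the cross product of $\ell_y$ and $\ell_z$. Its three coordinates are sections of $M\boxtimes M$ on $C'\times C'$. They vanish simply along the diagonal $\Delta'$ and have finitely many other common zeros. Hence
\begin{equation}\label{eq:class}
\sigma^*\cA\;\cong\;(\pi\times\pi)^*\bigl((M\boxtimes M)(-\Delta')\bigr).
\end{equation}

A line bundle $\mathcal B$ on $\Pic^j(C)$ is numerically trivial if $\sigma^*\mathcal B$ is an exterior tensor product. Indeed, restriction $\Pic^0(J)\to\Pic^0(C)$ is an isomorphism, so the homomorphism $J\to\Pic^0(J)$ defined by $\mathcal B$ kills all differences $y-y'$. If $C'$ is rational, then \eqref{eq:class} is an exterior product. So $\cA$ is numerically trivial and $f$ is constant, a contradiction. Thus $C'$ has positive genus. A theta bundle on its Jacobian pulls back to $\cO(-\Delta')$ on $C'\times C'$ under the sum map, up to exterior products. It follows that
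\begin{equation}\label{eq:numerical}
\cA\equiv\Nm^*\theta',
\end{equation}
where $\Nm:\Pic^j(C)\to\Pic^j(C')$ is the norm map and $\theta'$ is the principal polarization.

The field $\CC(C)$ has only countably many subfields of positive genus. So the same cover $\pi$ occurs for a Zariski dense set of $\gamma$. The right side of \eqref{eq:meet} depends on $y$ only through $\pi(y)$. Hence $f$ is invariant under translation by $y-y'$ whenever $\pi(y)=\pi(y')$. These differences generate the kernel of $\Nm$ on $J$. To see this, let $\delta$ be a divisor with $\pi_*\delta$ principal. By Tsen's theorem every function on $C'$ is a norm, so $\delta$ is linearly equivalent to a divisor $\delta'$ with $\pi_*\delta'=0$, and $\delta'$ is a sum of such differences.

We conclude that $f=f'\circ\Nm$. Since $\Nm$ is flat, $\cA=\Nm^*\cA'$, where $\cA'$ is the line bundle that defines $f'$. By \eqref{eq:numerical} we have $\cA'\equiv\theta'$. Therefore $h^0(\cA')=1$ and $f$ is constant. This is the required contradiction.
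\end{proof}

\begin{prop}\label{prop:small}
Suppose that $\chi(I)\leq 0$ for all subbundles $I\subset A$, including $A$ itself, and that $h_0>0$. Then $3\leq\rho_1<n$. In particular $n\geq 4$.
\end{prop}

\begin{proof}
We have $1\leq\rho_0\leq\rho_1$. Lemma~\ref{lem:equal} excludes $\rho_0=\rho_1$, Lemma~\ref{lem:onetwo} excludes $(\rho_0,\rho_1)=(1,2)$, and \eqref{eq:vanish} excludes $\rho_1=n$.
\end{proof}

We now return to the moduli space. If $E\in N$ and $\alpha\in J$ satisfy $H^1(E\otimes\alpha)=0$, then $H^0(E\otimes\alpha)$ is spanned by one section $s_\alpha$. We call $E$ \emph{good} if $H^1(E\otimes\alpha)=0$ for general $\alpha\in J$, and no subbundle of smaller rank contains the images of all the $s_\alpha$. Goodness is an open condition. By continuity, the span of the $s_\alpha(x)$ in a fiber $E_x$ does not change if $\alpha$ is restricted to a smaller dense open set.

\begin{prop}\label{prop:good}
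If $r\leq 4$, then every $E\in N$ is good. If $r\leq 3$, then the $s_\alpha(x)$ span $E_x$ for every $x\in C$.
\end{prop}

\begin{proof}
Take $A=E$ and suppose that $h_0^\vee>0$. The bundle $E^\vee$ is stable with $\chi=-1$, so Proposition~\ref{prop:small} gives $\rho_1^\vee\geq 3$. By \eqref{eq:dual} we get $\rho_0\leq r-3\leq 1$. On the other hand $h_0=1+h_0^\vee\geq 2$. Hence $h_{-1}>0$ and $\rho_{-1}=\rho_0=1$. Lemma~\ref{lem:equal} gives a line subbundle $I\subset E$ with $\chi(I)=h_{-1}+1>0$, contrary to \eqref{eq:stable}. So $H^1(E\otimes\alpha)=0$ for general $\alpha$.

Let $E_1\subset E$ be the subsheaf generated by the images of the $s_\alpha$. If $E_1\neq E$, then $E_1$ satisfies the hypotheses of Proposition~\ref{prop:small} by \eqref{eq:stable}, and so $\rk E_1\geq 4$. Both remaining assertions follow.
\end{proof}

For $\beta\in\Pic^{-1}(C)$ we write
\[
T_\beta=\Hom(E,\omega\otimes\beta^{-1})=H^1(E\otimes\beta)^*.
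\]
The next lemma holds in every rank.

\begin{lemma}\label{lem:covectors}
Let $E\in N$ be good. For $\beta$ in a dense open subset of $\Pic^{-1}(C)$ we have $H^0(E\otimes\beta)=0$ and $\dim T_\beta=r-1$. As $\beta$ ranges over any such open set, the elements of the spaces $T_\beta$ span $E_x^*$ for every $x\in C$.
\end{lemma}

\begin{proof}
Since $h_0=1$, we have $\rho_0=1$ and $h_{-1}=0$. This gives the first statement.

Suppose that all these covectors kill a nonzero vector of $E_x$. Then they extend to the corresponding elementary modification $E^+\supset E$, with $E^+/E$ of length one. Thus $h^1(E^+\otimes\beta)=r-1$, whereas $\chi(E^+\otimes\beta)=2-r$. For $A=E^+$ this says that $h_{-1}=1$. Also $h_0=2$, because $H^1(E^+\otimes\alpha)$ is a quotient of $H^1(E\otimes\alpha)$. Hence $\rho_{-1}=\rho_0=1$, and Lemma~\ref{lem:equal} gives a line subbundle $I\subset E^+$ with $\chi(I)=2$. Then $\chi(I\cap E)\geq 1$, contrary to \eqref{eq:stable}.
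\end{proof}

\section{Determinantal sections of the theta bundle}\label{sec:det}

Here we prove Theorem~\ref{thm:main}. Choose $\alpha_1,\dots,\alpha_{r-1}\in J$, $\beta\in\Pic^{-1}(C)$ and points $x_1,\dots,x_{r-1}\in C$. Evaluation at $x_j$, after trivializing the fiber there, is an element
\[
e_j\in H^0(\omega\otimes\alpha_j\otimes\beta^{-1})^*=\operatorname{Ext}^1(\alpha_j,\beta).
\]
These classes define an extension
\[
0\longrightarrow\beta\longrightarrow G\longrightarrow\alpha_1\oplus\cdots\oplus\alpha_{r-1}\longrightarrow 0
\]
of rank $r$ and degree $-1$. Consider the open subset of $N$ where $H^0(E\otimes\beta)$ and all $H^1(E\otimes\alpha_j)$ vanish. There $R\Gamma(C,E\otimes G)$ is represented by the connecting map $\bigoplus_jH^0(E\otimes\alpha_j)\to T_\beta^*$. If $t_1,\dots,t_{r-1}$ is a basis of $T_\beta$, then, up to a universal sign,
\begin{equation}\label{eq:det}
\theta_G(E)\;=\;\det\bigl(\,e_j(t_i\circ s_{\alpha_j})\,\bigr)_{1\leq i,j\leq r-1}.
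\end{equation}
The same formula holds in families. Its $j$-th column depends only on $\beta$ and $(\alpha_j,x_j)$.

If $E$ is good, then no nonzero $t\in T_\beta$ kills all the $s_\alpha$. In other words,
\begin{equation}\label{eq:span}
\text{the functionals } t\mapsto (t\circ s_\alpha)(x)\text{ span }T_\beta^*.
\end{equation}
So \eqref{eq:det} is nonzero for suitable choices, and $E$ is not a base point of $|\Theta|$.

\begin{theorem}\label{thm:separate}
Let $r\geq 2$ be arbitrary, and let $Z\subset N$ be a closed subscheme of length two whose closed points are good. Then the restriction map $H^0(N,\Theta)\to H^0(Z,\Theta)$ is surjective.
\end{theorem}

\begin{proof}
Write $Z=\operatorname{Spec}B$, where $B$ is $\CC\times\CC$ or $\CC[\varepsilon]/(\varepsilon^2)$. Let $\widetilde E$ be the restriction of $\cE$ to $C\times Z$, and fix a closed point $E$ of $Z$. Suppose that the restriction map is not surjective. Some section of $\Theta$ vanishes at no point of $Z$, and we use it to trivialize $\Theta|_Z$. Then every section of $\Theta$ restricts to an element of $\CC\subset B$, namely to its value at $E$.

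Let $U\subset J$ and $U'\subset\Pic^{-1}(C)$ be the dense open sets on which the twists of all closed fibers of $\widetilde E$ have $H^1=0$ and $H^0=0$, respectively. For each $\alpha\in U$ and $\beta\in U'$, fix isomorphisms as in \eqref{eq:norm} on $N$. They single out a generator $\tilde s_\alpha$ of the free $B$-module $H^0(\widetilde E\otimes\alpha)$, and a generator $\tilde t_1\wedge\cdots\wedge\tilde t_{r-1}$ of the determinant of the free $B$-module
\[
\widetilde T_\beta=H^0(\widetilde E^*\otimes\omega\otimes\beta^{-1}).
\]
Let $s_\alpha$ and $t_i$ be the reductions of $\tilde s_\alpha$ and $\tilde t_i$ at $E$. Since $\theta_G|_Z\in\CC$, formula \eqref{eq:det} gives the following identity in $B$:
\begin{equation}\label{eq:equal}
\det\bigl(e_j(\tilde t_i\circ\tilde s_{\alpha_j})\bigr)\;=\;\det\bigl(e_j(t_i\circ s_{\alpha_j})\bigr).
\end{equation}

Fix $\beta$ and the pairs $(\alpha_j,x_j)$ for $j\geq 2$, and expand both sides along the first column. If $\tilde c_i\in B$ and $c_i\in\CC$ are the cofactors, put $\tilde t=\sum\tilde c_i\tilde t_i$ and $t=\sum c_it_i$. Letting $(\alpha_1,x_1)$ vary in \eqref{eq:equal}, we obtain
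\begin{equation}\label{eq:match}
\tilde t\circ\tilde s_\alpha\;=\;t\circ s_\alpha\qquad\text{for all }\alpha\in U.
\end{equation}
By \eqref{eq:span}, the elements $t$ that arise in this way span $T_\beta$. Hence every $t\in T_\beta$ has a lift $\tilde t\in\widetilde T_\beta$ satisfying \eqref{eq:match}. By Nakayama's lemma the $\tilde s_\alpha$ generate $\widetilde E$ over the generic point of $C$. So the lift is unique and depends linearly on $t$.

By Lemma~\ref{lem:covectors} there are finitely many $\beta\in U'$ such that the evaluation map
\[
W:=\bigoplus_\beta T_\beta\otimes\omega^{-1}\otimes\beta\;\longrightarrow\;E^*
\]
is surjective. The lifts define a second map $W\to\widetilde E^*$. If a local section of $W$ maps to zero in $E^*$, then by \eqref{eq:match} its image in $\widetilde E^*$ kills every $\tilde s_\alpha$, and hence is zero. We get an $\cO_C$-linear map $\varphi:E^*\to\widetilde E^*$ whose reduction at $E$ is the identity.

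If $B=\CC[\varepsilon]/(\varepsilon^2)$, then $\varphi$ trivializes the deformation $\widetilde E^*$. If $B=\CC\times\CC$, with second point $E'$, then the component $E^*\to E'^*$ of $\varphi$ is nonzero by \eqref{eq:match}. It is an isomorphism by stability. In both cases $Z\to N$ is constant, which is absurd.
\end{proof}

Theorem~\ref{thm:main} follows from Theorem~\ref{thm:separate} and Proposition~\ref{prop:good}.

\section{Subbundles of the Raynaud bundle}\label{sec:raynaud}

We next assemble the sections $s_\alpha$ into one homomorphism. Let $\cP$ be a Poincar\'e bundle on $C\times J$ that is trivial over one point of $C$, and let $p$ and $q$ be the projections to $C$ and $J$. For a bundle $E$ of rank $r$ with determinant $D$, the line bundle
\[
\cL=\det Rq_*(E\otimes\cP)^{-1}
\]
depends only on the class of $E$ in the Grothendieck group, hence only on $r$ and $D$. Its class is $r\theta$. Put
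\[
R=p_*(\cP\otimes q^*\cL),\qquad R_x=H^0(J,\cL\otimes\cP_x).
\]
Up to duality, this is one of the bundles constructed by Raynaud. It is semistable of rank $r^g$ and slope $-g/r$; see \cite{Ra} or \cite[\S 2.4]{Po}. By the projection formula,
\begin{equation}\label{eq:hom}
\Hom(E^*,R)\;=\;H^0\bigl(J,\cL\otimes q_*(E\otimes\cP)\bigr).
\end{equation}
Thus a map $u:E^*\to R$ is a family of sections $u_\alpha\in H^0(E\otimes\alpha)$. It is injective on the fiber at $x$ if and only if the $u_\alpha(x)$ span $E_x$.

The complex $Rq_*(E\otimes\cP)$ is locally given by a matrix with one more column than rows. The signed maximal minors of that matrix form a vector in its kernel. These vectors glue to a canonical element $u_E$ of \eqref{eq:hom}, whose value at $\alpha$ is a nonzero multiple of $s_\alpha$ whenever $H^1(E\otimes\alpha)=0$. The construction works over $N\times J$, where the determinant is pulled back from $J$ by \eqref{eq:norm} and the seesaw theorem. It yields a homomorphism
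\[
u_{\cE}:\cE^*\longrightarrow R\boxtimes\cO_N .
\]
If $r\leq 3$, then $u_{\cE}$ is the inclusion of a subbundle, by Proposition~\ref{prop:good}. The next two lemmas show that there are no other subsheaves of this rank and determinant.

\begin{lemma}\label{lem:stable}
Let $E$ be a bundle of rank $r\leq 3$ with determinant $D$. If there is an injective sheaf map $u:E^*\to R$, then $E$ is stable.
\end{lemma}

\begin{proof}
Otherwise $E$ has a quotient bundle with $\chi\leq 0$. The last quotient $Q$ of its Harder--Narasimhan filtration is then semistable with $\chi(Q)\leq 0$. By Proposition~\ref{prop:small}, $H^0(Q\otimes\alpha)=0$ for general $\alpha$. So all the $u_\alpha$ map to zero in $Q$, and they do not span any fiber of $E$.
\end{proof}

\begin{lemma}\label{lem:unique}
Suppose that $r=2$, or that $r=3$ and $J$ has Picard number one. Then $\Hom(E^*,R)=\CC\,u_E$ for all $E\in N$.
\end{lemma}

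\begin{proof}
The sheaf $q_*(E\otimes\cP)$ is reflexive of rank one, hence invertible. Let $Y\subset J$ be the divisor of zeros of the section $u_E$ in \eqref{eq:hom}. We must show that $h^0(\cO_J(Y))=1$.

Let $r=3$. The line bundle $\cL(-Y)$ has class $b\theta$ for an integer $b\leq 3$. Dividing $u_E$ by the equation of $Y$ embeds $E_x^*$ in $H^0(\cL(-Y)\otimes\cP_x)$. Hence $b\geq 2$. So $Y$ is zero or has class $\theta$, and the claim follows.

Let $r=2$ and suppose that $Y\neq 0$. For $\alpha\in Y$ we have $H^1(E\otimes\alpha)\neq 0$, so there is a nonzero map $E\to\omega\otimes\alpha^{-1}$. Its image is a line bundle $M$ of degree $g-1+m$ with $1\leq m\leq g-1$. For fixed $M$, the possible $\alpha$ form a set of dimension at most $g-1-m$. Hence, for some $m$, the quotient line bundles of $E$ fill an irreducible locally closed set $\Sigma\subset\Pic^{g-1+m}(C)$ of dimension at least $m$.

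The tangent space to the Quot scheme at $E\to M$ is $H^0(M^2\otimes D^{-1})$. Therefore, for general $M\in\Sigma$, the line bundle $M^2\otimes D^{-1}$ lies in the Brill--Noether locus $W^{m-1}_{2m-1}$. This locus has dimension at most one. Indeed, Serre duality exchanges $m$ and $g-m$, so we may assume $2m\leq g$ for this claim. It is then clear for $m=1$, and for $m\geq 2$ it is Martens' bound $\dim W^k_e\leq e-2k$ \cite[IV.5.1]{ACGH}. We conclude that $m=1$ and that $\Sigma$ is a curve.

For distinct $M,M'\in\Sigma$, the kernel $D\otimes M^{-1}$ of $E\to M$ maps nontrivially to $M'$. So $M\otimes M'\otimes D^{-1}$ is effective of degree one. It follows that all the translates $\overline\Sigma+M$, with $M\in\Sigma$, coincide with one Abel--Jacobi copy of $C$. That copy is then invariant under infinitely many translations, which is impossible for $g\geq 2$.
\end{proof}

\section{The moduli space as an intersection of Grassmannians}\label{sec:final}

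We now derive the equations and prove Theorem~\ref{thm:translates}. Let $H=H^0(C,\bigwedge^rR\otimes D)$. For $x\in C$, let $X_x\subset\PP(H)$ be the subscheme defined by the pullbacks of the Pl\"ucker quadrics of $\Gr(r,R_x)\cong\Gr(r,r^g)$ under the evaluation map $H\to\bigwedge^rR_x\otimes D_x$.

\begin{theorem}\label{thm:equations}
Suppose that $r=2$, or that $r=3$ and $J$ has Picard number one. Let $x_1,\dots,x_k\in C$ be distinct points with $k>2(r-1)(g-1)$. Then $E\mapsto\bigwedge^ru_E$ is an isomorphism of schemes
\[
N\;\cong\;X_{x_1}\cap\cdots\cap X_{x_k},
\]
under which $\cO(1)$ corresponds to $\Theta$.
\end{theorem}

\begin{proof}
Denote the intersection by $X$. Applied fiberwise, the Pl\"ucker quadrics give a quadratic map $H\to H^0(C,\mathcal Q)$, where $\mathcal Q$ is a direct summand of $S^2(\bigwedge^rR\otimes D)$. Tensor products of semistable bundles are semistable, so $\mathcal Q$ is semistable of slope
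\[
2\deg D-2g=2(r-1)(g-1).
\]
Hence $H^0(C,\mathcal Q)\to\bigoplus_i\mathcal Q_{x_i}$ is injective. So $X$ is the subscheme on which the Pl\"ucker equations hold identically along $C$.

By \eqref{eq:norm}, the map $\bigwedge^ru_{\cE}$ is a nowhere vanishing map $\Theta^{-1}\to H\otimes\cO_N$. It defines a morphism $\iota:N\to X$ with $\iota^*\cO(1)=\Theta$. We construct its inverse.

Let $w\in H$ represent a closed point of $X$. We claim that $w$ has no zeros on $C$. Being generically decomposable, it determines a subbundle $A\subset R$ of rank $r$ with $\det A\otimes D\cong\cO_C(\delta)$, where $\delta$ is the divisor of zeros of $w$. Let $E^*$ be the kernel of a surjection $A\to\cO_\delta$. Then $\det E=D$, and $E$ is stable by Lemma~\ref{lem:stable}. By Lemma~\ref{lem:unique} the inclusion $E^*\subset R$ is a multiple of $u_E$, whose image is a subbundle. Hence $\delta=0$.

The universal section on $C\times X$ therefore vanishes nowhere and satisfies the Pl\"ucker equations. It defines a subbundle of $R\boxtimes\cO_X$ of rank $r$ and determinant $D^{-1}\boxtimes\cO(-1)$. By Lemma~\ref{lem:stable} its dual is a family of stable bundles, which gives a morphism $\mu:X\to N$. Clearly $\mu\iota$ is the identity.

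The section $u_{\cE}$ of $\cE\otimes R$ restricts to a basis of $H^0(E\otimes R)$ at every point of $N$, by Lemma~\ref{lem:unique}. By cohomology and base change, it freely generates the direct image of $\cE\otimes R$ after any base change. So, locally on $X$, the inclusion of the universal subbundle is a unit multiple of $\mu^*u_{\cE}$. Hence $\iota\mu$ is the identity as well.
\end{proof}

For the rest of the paper $r=2$. For a theta characteristic $\kappa$, let $\vartheta_\kappa$ be a theta function on $J$ with divisor $\{a: h^0(\kappa\otimes a)>0\}$. Let $V$ be the space of second order theta functions. By the classical addition formula, the $4^g$ products
\[
\xi_\kappa(a,b)=\vartheta_\kappa(a-b)\,\vartheta_\kappa(a+b)
\]
form a basis of $V\otimes V$. The element $\xi_\kappa$ is symmetric if $\kappa$ is even and alternating if $\kappa$ is odd.

\begin{lemma}\label{lem:split}
There is an isomorphism $\bigoplus_{\kappa\ \mathrm{odd}}\kappa\cong\bigwedge^2R\otimes D$. For each $x\in C$ there is an isomorphism $R_x\cong V$ under which the fiber of the summand $\kappa$ is spanned by $\xi_\kappa$.
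\end{lemma}

\begin{proof}
Fix $\kappa$. The line bundle $D\otimes\kappa^{-1}$ has $\chi=1$. The construction of Section~\ref{sec:raynaud}, in rank one, gives a canonical family of sections $\tau_\kappa(\alpha)\in H^0(D\otimes\kappa^{-1}\otimes\alpha)$. Its value at $x$ vanishes along the theta divisor $\{\alpha: h^0(D\otimes\kappa^{-1}\otimes\alpha(-x))>0\}$. On $C\times J\times J$ consider
\[
b_\kappa(x,\alpha,\beta)=\vartheta_\kappa(\alpha-\beta)\cdot\tau_\kappa(\alpha+\beta)(x).
\]
Let $\cP_1,\cP_2$ be the two pullbacks of $\cP$. Then $b_\kappa$ is a section of $D\otimes\kappa^{-1}\otimes\cP_1\otimes\cP_2$, twisted by a line bundle $\mathcal M$ on $J\times J$. The restriction of $\mathcal M$ to $J\times\{\beta\}$ is the inverse determinant of cohomology attached to the bundle $(\kappa\otimes\beta^{-1})\oplus(D\otimes\kappa^{-1}\otimes\beta)$. That bundle has determinant $D$, so the restriction is $\cL$. By symmetry and the seesaw theorem, $\mathcal M\cong\cL\boxtimes\cL$. Thus $b_\kappa$ is a map $\kappa\to R\otimes R\otimes D$.

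Given $x$, choose $\eta\in J$ with $\eta^2\cong D\otimes\omega^{-1}(-x)$. In the coordinates $a=\alpha+\eta$ and $b=\beta+\eta$, the section $b_\kappa(x,\cdot,\cdot)$ has the same divisor as $\xi_\kappa$. So translation by $\eta$ identifies $R_x$ with $V$, and identifies $b_\kappa(x,\cdot,\cdot)$ with a nonzero multiple of $\xi_\kappa$. The maps $b_\kappa$ with $\kappa$ odd therefore land in $\bigwedge^2R\otimes D$ and give a basis of every fiber.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:translates}]
For $r=2$ the bundle $\mathcal Q$ in the proof of Theorem~\ref{thm:equations} is $\bigwedge^4R\otimes D^2$. By Lemma~\ref{lem:split} it is a direct summand of a sum of line bundles $\kappa\otimes\kappa'$. These have degree $2g-2$, and hence at most $g$ independent sections. So no nonzero section of $\mathcal Q$ vanishes at $g$ general points, and the proof of Theorem~\ref{thm:equations} gives
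\[
N\cong X_{x_1}\cap\cdots\cap X_{x_g}.
\]

By hypothesis $H^0(\kappa)$ is spanned by one section $h_\kappa$ for each odd $\kappa$. Identify $H=\bigoplus_\kappa H^0(\kappa)$ with $\bigwedge^2V$ by sending $h_\kappa$ to $\xi_\kappa$. By Lemma~\ref{lem:split}, evaluation at $x$ becomes a diagonal matrix $a(x)$. Its entry at $\kappa$ is the value $h_\kappa(x)$, measured in the trivialization of the fiber of $\kappa$ given by $\xi_\kappa$. For general $x$ this matrix is invertible, and then $X_x=a(x)^{-1}\cdot\Gr(2,V)$.
\end{proof}

\begin{example}
For $g=2$ there are six odd theta characteristics, and $\Gr(2,4)$ is a quadric in $\PP^5$. Theorem~\ref{thm:translates} recovers the two quadrics of \cite{Ne,NR}. For any curve of genus three, it presents the sixfold $\SU_C(2,1)$ as the intersection of three translates of $\Gr(2,8)$ in $\PP^{27}$. For any curve of genus four, it presents the ninefold $\SU_C(2,1)$ as the intersection of four translates of $\Gr(2,16)$ in $\PP^{119}$. Intersections of torus translates of a homogeneous space were used earlier by Serganova and Skorobogatov \cite{SS} to describe universal torsors over del Pezzo surfaces.
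\end{example}

\end{document}
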